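\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qdet}{qdet}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact multi-time statistics of fading in a lossy wave-chaotic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The random matrix model of fading gives the distribution of the signal transmitted through a chaotic enclosure at a single instant. We derive the law of the whole process. For a time-reversal invariant system under a Gaussian random perturbation, the joint distribution of the scattering matrix at any number of times is given by a finite-dimensional integral. It holds for any number of ports, any nonzero loss, and arbitrary port coupling and direct paths. We also obtain the joint distribution of the scattering matrix and its time derivative, and from it the exact level crossing rate and mean fade duration. At high loss these reduce to the classical Rayleigh fading formulas, with a Doppler frequency fixed by the loss and the velocity of the resonances. At low loss the crossing rate develops a plateau, and deep fades are far more frequent than the classical formulas predict.
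\end{abstract}
\maketitle

A signal that reaches a receiver along many paths fades when the scatterers move and the paths interfere in new ways. The effect limits mobile radio links, is produced on purpose in stirred reverberation chambers, and appears as conductance fluctuations in quantum dots of varying shape. The distribution of the amplitude tells how deep the fades are. To know how often they come, how long they last, and whether repeating a message helps, one needs joint statistics at different times \cite{Jakes}.

The traditional description takes the received field to be a Gaussian process \cite{Rice,Clarke,Jakes}. Its amplitude has a Rayleigh distribution, or a Rice distribution if there is a direct path. In the Rayleigh case the amplitude falls through $\rho$ times its rms value at the rate $\sqrt{2\pi}f_D\,\rho e^{-\rho^2}$, where $f_D$ is a Doppler frequency.

Yeh, Antonsen, Ott, and Anlage \cite{Yeh} showed that the Rayleigh and Rice distributions are the high-loss limits of a model based on random matrix theory (RMT), and that the Rayleigh form fails in a low-loss cavity. The single-time problem is now well understood \cite{Review}. The law of the lossy, time-reversal invariant scattering matrix is known for one port \cite{SSF}, two ports \cite{BB}, and any even number of ports \cite{Grabsch}. The distribution of a transmission element is known for arbitrary channels \cite{Kumar}, as is its approach to a Gaussian \cite{Kohnes}. Much less is known about the dependence on an external parameter such as time. There are exact results for the two-point correlation function \cite{Macedo} and, without loss, for the distribution of the first derivative \cite{BFB,BLFBB}. With loss, the variance of the derivative of the transmission has been found in a strong-absorption model and extrapolated to other cases \cite{MM}. To our knowledge, neither a multi-time distribution nor a crossing rate has been obtained at general loss.

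We derive both. The method treats the wave fields inside the cavity as integration variables, in the manner of the Kac--Rice formula (see \cite{FKR} for a related use), and keeps only their Gram matrix, as in \cite{F02}. The Jacobian is averaged with the orthogonal--symplectic duality of Br\'ezin and Hikami \cite{BH}. The new element is that each field solves a wave equation with a different Hamiltonian, and these Hamiltonians are correlated and do not commute.

Consider a cavity with $N$ modes and $M$ ports, which changes slowly compared with the dwell time of the waves. Its normalized impedance and scattering matrices are
\begin{equation}\label{model}
z(t)=w^T\phi(t),\qquad \phi(t)=[\eta+ih(t)]^{-1}w,\qquad s=(z-1)(z+1)^{-1}.
\end{equation}
The $N\times M$ matrix $w$ has independent standard normal entries. As is usual for parametric statistics \cite{SA}, the Hamiltonian is $h(t)=\sqrt N\xi_0+\xi(t)$, where $\xi_0$ and $\xi(t)$ are independent, centered, real symmetric Gaussian matrices with
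\begin{equation}\label{cov}
\langle\xi_{ab}(t)\xi_{cd}(t')\rangle=c(t,t')(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\end{equation}
For $\xi_0$ the factor $c$ is replaced by 1. The covariance $c$ is arbitrary, so steady drift, stirring, and random motion are all included. The mean level spacing at the band center is $\pi$. Hence $\eta=\pi\alpha$, where $\alpha>0$ is the loss parameter of \cite{Yeh}, the resonance half-width divided by the spacing. Port coupling and short orbits enter through the random coupling model \cite{Hart,Yeh}. In units of the line impedances, the measured matrices are
\begin{equation}\label{rcm}
Z=iX_{avg}+R_{avg}^{1/2}\,z\,R_{avg}^{1/2},\qquad S=(Z-1)(Z+1)^{-1},
\end{equation}
with fixed real symmetric $X_{avg}$ and $R_{avg}>0$. This is an invertible map, so it suffices to find the law of $z$.

Fix times $t_1,\dots,t_k$ and write $c_{ij}=c(t_i,t_j)$. We assume only that the configurations differ, meaning that $D_{ij}=c_{ii}+c_{jj}-2c_{ij}>0$ for $i\ne j$. Put $n=2kM$ and collect the fields in a real $N\times n$ matrix,
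\begin{equation}
\Phi=[\re\phi_1,\im\phi_1,\dots,\re\phi_k,\im\phi_k],\qquad
G=\Phi^T\Phi,\qquad \zeta=w^T\Phi=[\re z_1,\im z_1,\dots].
\end{equation}
Thus $\zeta$ lists the impedances and $G$ lists the overlaps of the fields. We need three constant matrices, written in $M\times M$ blocks,
\begin{equation}
C=[0,1,\dots,0,1],\qquad L=\mathrm{diag}(1,-1,\dots,1,-1),\qquad
\Lambda=\eta\,1_k\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
and the projector $P_j$ on the $2M$ coordinates of time $t_j$. Each Greek index $\mu=1,\dots,n$ belongs to one of the times, and symbols such as $D_{\mu\nu}$ or $h_\mu$ refer to those times. The entrywise product is denoted by $\circ$. Let $R=G^{1/2}$, let $g_1,\dots,g_k$ be $n\times n$ Gaussian matrices with the covariance (\ref{cov}), and define
\begin{align}
A_j&=G\Lambda-\zeta^TC+\sum_lR(g_j-g_l)RP_l,\label{A}\\
(\Theta^{\mu\nu})_{\kappa\lambda}&=(C^TC)_{\kappa\lambda}
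+\tfrac12(D_{\mu\lambda}+D_{\kappa\nu}-D_{\mu\nu}-D_{\kappa\lambda})G_{\kappa\lambda}.\label{Theta}
\end{align}

Our main result is that, as $N\to\infty$, the joint law of $\zeta$ and $G$ converges in total variation to
\begin{equation}\label{main}
P(\zeta,G)=\mathcal N\,
\frac{\exp[-\frac12\tr G^{-1}(\zeta^T\zeta+C^TC-\frac12D\circ G)]}{(\det G)^{n+1+M/2}}\,
\big\langle\delta(A_1-A_1^T)\,\mathcal F\big\rangle_g ,\qquad G>0,
\end{equation}
where the constant $\mathcal N$ depends only on $k$ and $M$, and
\begin{equation}\label{F}
\mathcal F=\int dQ\;e^{\eta\tr LQ-\frac14\sum_{\mu\nu}D_{\mu\nu}|Q_{\mu\nu}|^2}\,
\qdet\big[\delta_{\mu\nu}(A_\mu-i\eta L_{\mu\mu}G)-iQ_{\mu\nu}\Theta^{\mu\nu}\big]_{\mu,\nu=1}^n .
\end{equation}
The integral uses the invariant measure on the compact set of $n\times n$ Hermitian quaternion matrices with $Q^2=1$ and $\tr Q=0$. The unit $i$ commutes with the quaternions. The quaternion determinant $\qdet$ is a Pfaffian, equal to the ordinary determinant on complex symmetric matrices. Since $\mathcal F$ is a polynomial in the $g_j$, the average in Eq.~(\ref{main}) is an elementary Gaussian one. The diagonal blocks of $A_1-A_1^T$ contain no $g_j$, and their vanishing expresses reciprocity and power balance,
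\begin{equation}\label{ward}
z_j=z_j^T,\qquad \eta\,\phi_j^\dagger\phi_j=\re z_j .
\end{equation}
Integrating over $G$ gives the joint density of $z(t_1),\dots,z(t_k)$.

The derivation has three steps. The first is an exact formula at finite $N$. The real form of Eq.~(\ref{model}) is $\sum_jh_j\Phi P_j=\Phi\Lambda-wC$, so
\begin{equation}\label{unity}
1=\int d\Phi\;J\,\delta\Big(\sum_jh_j\Phi P_j-\Phi\Lambda+wC\Big),\qquad
J=\prod_j|\det(\eta+ih_j)|^{2M}=\prod_{\mu}\det(h_\mu-i\eta L_{\mu\mu}).
\end{equation}
We insert this in the average of a function of $\zeta$ and $G$, and drop factors that depend only on $N$, $k$, and $M$. By orthogonal invariance, $d\Phi$ becomes $(\det G)^{(N-n-1)/2}dG$ and we may take
\begin{equation}
\Phi=\begin{pmatrix}R\\0\end{pmatrix},\qquad
w=\begin{pmatrix}w_0\\w'\end{pmatrix},\qquad
h_j=\begin{pmatrix}a_j&\beta_j^T\\ \beta_j&h_j'\end{pmatrix},
\end{equation}
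where $a_j=\sqrt Ng_0+g_j$ and $\beta_j=\sqrt N\gamma_0+\gamma_j$. Different blocks are independent. Because $\zeta=w_0^TR$, the Gaussian measure of $w_0$ is $(\det G)^{-M/2}\exp(-\frac12\tr G^{-1}\zeta^T\zeta)\,d\zeta$.

The upper $n$ rows of the constraint, multiplied by $R$, read $Ra_1R=A_1$. They imply $Ra_jR=A_j$ for all $j$. The multiplication by $R$ contributes $(\det R)^n$ and the substitution $g_0\to Rg_0R$ contributes $(\det R)^{-n-1}$. The average over $g_0$ therefore leaves $(\det G)^{-1/2}\delta(A_1-A_1^T)\exp[-\tr(a_1-g_1)^2/4N]$.

The lower rows read $\sum_j\beta_jRP_j+w'C=0$. The left side has $N-n$ independent Gaussian rows of covariance $NG+\Theta$, where $\Theta=C^TC+c\circ G\ge0$. Its density at zero is proportional to $\det(NG+\Theta)^{-(N-n)/2}$. Collecting the factors, we have on $G>0$
\begin{equation}\label{finite}
P_N\propto\frac{e^{-\frac12\tr G^{-1}\zeta^T\zeta}}{(\det G)^{1+M/2}}
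\det\Big(1+\frac{G^{-1}\Theta}{N}\Big)^{-(N-n)/2}
\Big\langle\delta(A_1-A_1^T)\,e^{-\tr(a_1-g_1)^2/4N}\langle J\rangle_{\beta,h'}\Big\rangle_g ,
\end{equation}
with $a_j=R^{-1}A_jR^{-1}$ and with $\beta_j$ conditioned on the lower rows. The set $G>0$ thus has positive probability. As $\det G$ is analytic in the Gaussian variables, it has probability one.

Eliminating $\gamma_0$ from the conditioned $\beta_j$ gives
\begin{equation}
\beta_jR=\sum_l(\gamma_j-\gamma_l)RP_l-w'C .
\end{equation}
Here $\gamma_l$ and $w'$ have their original law, reweighted by $\exp[-\|(\sum_l\gamma_lRP_l+w'C)R^{-1}\|^2/2N]$, with $\|\cdot\|$ the Frobenius norm. The rows stay independent and Gaussian. Their covariance is bounded by the unweighted covariance and tends to it. The law of large numbers then gives, with convergence of all moments,
\begin{equation}\label{lln}
\beta_\mu^T\beta_\nu/N\to R^{-1}\Theta^{\mu\nu}R^{-1}.
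\end{equation}

The second step is the average of $J$ over $h'$. Write each determinant in $J$ as a Gaussian integral over two Grassmann vectors $\theta_\mu,\theta_\mu'$. The average produces $\exp[-\frac12\sum_{\mu\nu}(N+c_{\mu\nu})\det\Omega_{\mu\nu}]$, where $\Omega_{\mu\nu}=(\theta_\mu,\theta'_\mu)^T(\theta_\nu,\theta'_\nu)$ is a $2\times2$ matrix formed from the last $N-n$ components. The same factor results if $\bigoplus_\mu h'_\mu$ is replaced by $-i\tilde Q\otimes1$, where $\tilde Q$ is a Hermitian quaternion matrix with weight $\exp[-\sum|\tilde Q_{\mu\nu}|^2/2(N+c_{\mu\nu})]$. We make this replacement, put $\tilde Q+\eta L=NQ$, do the Grassmann integrals, and take a Schur complement:
\begin{multline}\label{dual}
\langle J\rangle_{h'}\propto\int dQ\,
\exp\Big[-\sum_{\mu\nu}\frac{|NQ_{\mu\nu}-\eta L_{\mu\nu}|^2}{2(N+c_{\mu\nu})}\Big]\,[\qdet(-iQ)]^{N-n}\\
\times\qdet\Big[\delta_{\mu\nu}(a_\mu-i\eta L_{\mu\mu})-i(Q^{-1})_{\mu\nu}\frac{\beta_\mu^T\beta_\nu}{N}\Big].
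\end{multline}
Here $Q$ is any Hermitian quaternion matrix. The prefactor depends on $c$ only through a factor that tends to 1.

The exponent is $-\frac N2\tr Q^2+\eta\tr LQ+\frac12\sum c_{\mu\nu}|Q_{\mu\nu}|^2$, up to $O((1+\tr Q^2)/N)$. The last determinant becomes a polynomial when multiplied by $(\qdet Q)^{n^2}$. Laplace's method therefore applies, with the eigenvalue weight $\prod_{\mu<\nu}(q_\mu-q_\nu)^4\prod_\mu|q_\mu|^Ne^{-Nq_\mu^2/2}$. Each eigenvalue is confined to a distance of order $N^{-1/2}$ from $\pm1$. If $m$ of them are near $+1$, the repulsion factor is of order $N^{-m(m-1)-(n-m)(n-m-1)}$, so $m=n/2$ dominates. This is the manifold of Eq.~(\ref{F}), on which $\qdet(-iQ)=1$ and $Q^{-1}=Q$.

After rescaling by a constant, Eq.~(\ref{dual}) is thus a polynomial of fixed degree in $a_\mu$ and $\beta_\mu^T\beta_\nu/N$ whose coefficients converge. We use Eq.~(\ref{lln}) and extract the factors $R^{-1}$, which give $(\det G)^{-n}$. In Eq.~(\ref{finite}) the large power of a determinant tends to $\exp(-\frac12\tr G^{-1}\Theta)$. Finally,
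\begin{equation}
\tr G^{-1}(c\circ G)=\sum_\mu c_{\mu\mu}-\tfrac12\tr G^{-1}(D\circ G),\qquad
\sum_{\mu\nu}c_{\mu\nu}|Q_{\mu\nu}|^2=\sum_\mu c_{\mu\mu}-\tfrac12\sum_{\mu\nu}D_{\mu\nu}|Q_{\mu\nu}|^2 .
\end{equation}
The terms $c_{\mu\mu}$ cancel, and we obtain Eqs.~(\ref{main}) and (\ref{F}) pointwise, up to normalization. The limit is strictly positive. Indeed, $\det(h_j'-i\eta)/\det(h_j-i\eta)$ is an $n\times n$ minor of a resolvent of norm at most $1/\eta$. Hence $\mathcal F$ is at least $(\eta^n\det G)^n$ times the integral of the exponential in Eq.~(\ref{F}).

The third step shows that no probability is lost in the limit. Let $\Xi=1+\tr G^{-1}(\zeta^T\zeta+\Theta)$. Since $\det(1+G^{-1}\Theta/N)\ge1+\tr G^{-1}\Theta/N$, the first exponential and the large power in Eq.~(\ref{finite}) are together $O(\Xi^{-p})$ for every $p$, uniformly in $N\ge\max(4p,2n)$. We claim that $\|\zeta\|$, $\|G\|$, and $\|G^{-1}\|$ are bounded by powers of $\Xi$.

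Let $G_{jj}$ and $W_j$ be the diagonal $2M\times2M$ blocks of $G$ and $\zeta^T\zeta+C^TC$, and let subscripts $r$ and $i$ denote real and imaginary parts. Positivity gives $G\le k\bigoplus_jG_{jj}$, and Eq.~(\ref{ward}) gives $\eta G_{jj}\le1_2\otimes\re z_j$. Therefore
\begin{equation}\label{tau}
k\,\Xi\ge\tr G_{jj}^{-1}W_j\ge2\eta\,\tau(z_j),\qquad
\tau(z)=\tfrac12\tr[z_r+z_r^{-1}(1+z_i^2)].
\end{equation}
This bounds $z_j$, $(\re z_j)^{-1}$, and $G$. As $\det W_j=(\det\re z_j)^2$, it also bounds $W_j^{-1}$ and hence $G_{jj}^{-1}$. Next, $c_{ij}$ is the Gram matrix of $k$ distinct vectors. Projecting them on a generic direction gives distinct numbers $f_j$ such that $c_{ij}-f_if_j$ is positive semidefinite. Then $\Xi\ge\|\sum_jf_jRP_jR^{-1}\|^2$. Each projector $RP_jR^{-1}$ is a fixed polynomial in this sum, and $\|RP_jR^{-1}\|^2=\tr[G_{jj}(G^{-1})_{jj}]$. This bounds $G^{-1}$ and proves the claim.

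The same numbers let us write $g_j$ as $f_jg$ plus an independent Gaussian part, where $g$ has the covariance (\ref{cov}) with $c=1$. The covariance of the off-diagonal blocks of $A_1-A_1^T$ is then at least $\|G^{-1}\|^{-2}\min_{i\ne j}(f_i-f_j)^2$. Their Gaussian density and the conditional moments of the $g_j$ are thus bounded by powers of $\Xi$ as well. It follows that on the linear space (\ref{ward}) the rescaled right side of Eq.~(\ref{finite}) is $O(\Xi^{-p})$ for every $p$, uniformly for large $N$. This bound is integrable when $p$ is large. Dominated convergence gives convergence of the normalization and convergence in total variation, which completes the derivation.

One consequence concerns repeated transmissions. By positivity and the bound just found, the joint density of $S(t_1),\dots,S(t_k)$ is continuous and bounded, and it is positive on strictly subunitary symmetric matrices. The probability that all $k$ amplitudes $|S_{21}(t_j)|$ are below $r$ is therefore asymptotic to a positive constant times $r^{2k}$ as $r\to0$. Any nonzero loss gives the same exponent as $k$ independent Rayleigh samples, however close the times are.

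As a check, take two times with $D_{12}=D$, set $z_1=z_2=1$, and let $2\eta G$ have unit diagonal blocks and off-diagonal blocks equal to a scalar $f$. The exponent displayed in Eq.~(\ref{main}) is $-4M\eta/(1+f)-MDf^2/(1-f^2)$. The Gaussian density of the constraint adds $-4M\eta^2(1-f)^2/[D(1-f^2)]$. The sum is
\begin{equation}
-4M\eta-M\frac{[2\eta(1-f)-Df]^2}{D(1-f^2)} .
\end{equation}
At high loss the first term is cancelled by the exponential in Eq.~(\ref{F}) at $Q=L$. The second selects the overlap $f=(1+D/2\eta)^{-1}$, the familiar parametric Lorentzian of overlapping resonances.

We turn to the rate and duration of fades. These require the case $k=1$, where Eq.~(\ref{main}) can be evaluated further. By Eq.~(\ref{ward}), the only free part of $G$ is the complex symmetric matrix $\chi=\eta\,z_r^{-1/2}\phi^T\phi\,z_r^{-1/2}$:
\begin{equation}
2\eta G=z_r^{1/2}(1+\hat\chi)z_r^{1/2},\qquad
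\hat\chi=\begin{pmatrix}\chi_r&\chi_i\\ \chi_i&-\chi_r\end{pmatrix},\qquad
\det(2\eta G)=(\det z_r)^2\det(1-\chi^\dagger\chi).
\end{equation}
The measure $\delta(A_1-A_1^T)\,d\zeta\,dG$ is proportional to $\eta^{-M(2M+1)}(\det z_r)^{M+1}dz\,d\chi$. We trade $\chi$ for an auxiliary impedance $\tilde z$ and its scattering matrix $b$,
\begin{equation}\label{aux}
E=(1-\chi)(1+\chi)^{-1},\qquad \tilde z=iz_i+z_r^{1/2}Ez_r^{1/2},\qquad b=(\tilde z-1)(\tilde z+1)^{-1}.
\end{equation}
Let $x_m$ be the eigenvalues of $(1+s^\dagger s)(1-s^\dagger s)^{-1}$, so that $\tau(z)=\sum_mx_m$, and let $y_m$ be the same quantities for $b$. Block inversion gives
\begin{equation}
2(1+\hat\chi)^{-1}=1+\begin{pmatrix}E_r+E_iE_r^{-1}E_i&E_iE_r^{-1}\\E_r^{-1}E_i&E_r^{-1}\end{pmatrix}.
\end{equation}
The two terms contribute $-\eta\tau(z)$ and $-\eta\tau(\tilde z)$ to the exponent of Eq.~(\ref{main}).

In Eq.~(\ref{F}) we now have $\Theta^{\mu\nu}=\mathrm{diag}(0,1)$. The upper left block of $A_1-i\eta G$ is $-\frac i2z_r^{1/2}(1+\chi^\dagger)z_r^{1/2}$, and its Schur complement is $-i\tilde z^\dagger$. For $A_1+i\eta G$ both are complex conjugated. Rotations that commute with $L$ reduce $Q$ to $M$ real $2\times2$ blocks, with diagonal entries $\pm\lambda_l$ and off-diagonal entries $(1-\lambda_l^2)^{1/2}$. The $\lambda_l$ have the quaternion Jacobi weight \cite{Forrester}, and each block contributes
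\begin{equation}
\det(1+\tilde z^\dagger\tilde z+2\lambda_l\tilde z_r)=\det(2\tilde z_r)\prod_m(y_m+\lambda_l).
\end{equation}
Since $\det\tilde z_r=\det z_r\det(1-\chi^\dagger\chi)/|\det(1+\chi)|^2$, we find $\mathcal F\propto(\det z_r)^{3M}\det(1-\chi^\dagger\chi)^MF(y)$, with the polynomial
\begin{equation}
F(y)=\int_{[-1,1]^M}d\lambda\prod_{l<l'}(\lambda_l-\lambda_{l'})^4
\prod_l\Big[(1-\lambda_l^2)e^{2\eta\lambda_l}\prod_m(y_m+\lambda_l)\Big].
\end{equation}
The determinants combine into $\det(1-\chi^\dagger\chi)^{-M/2}$ times the measures $dz/(\det z_r)^{M+1}$ and $d\chi/\det(1-\chi^\dagger\chi)^{M+1}$. These are the invariant measures of the Siegel domain \cite{Hua}, and $z\to s$ and $\chi\to b$ are M\"obius maps. Using $\det(1-\chi^\dagger\chi)=\det(1-s^\dagger s)\det(1-b^\dagger b)/|\det(1-s^\dagger b)|^2$, we arrive at
\begin{equation}\label{sb}
P(s,b)=\mathcal N_M\,\eta^{3M^2+M}\,
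\frac{|\det(1-s^\dagger b)|^M\,e^{-\eta\sum_m(x_m+y_m)}F(y)}{[\det(1-s^\dagger s)\det(1-b^\dagger b)]^{1+3M/2}} ,
\end{equation}
with respect to the independent entries of the symmetric subunitary matrices $s$ and $b$. The constant does not depend on $\eta$. For two ports and $\eta\to\infty$, each matrix gives a Gaussian integral $\pi^3/16\eta^3$ and $F\simeq18\eta^{-8}e^{4\eta}$, so $\mathcal N_2=128/9\pi^6$.

Now let the environment be stationary and smooth, so that $\dot\xi(t)$ is independent of $\xi(t)$. Its off-diagonal entries have variance $\pi^2v^2/2$, where $v$ is the rms velocity of the resonances of the closed cavity in mean spacings per unit time. Differentiating Eqs.~(\ref{model}) and (\ref{rcm}) gives $\dot S=-2i\psi^T\dot\xi\psi$, with $\psi=\phi R_{avg}^{1/2}(Z+1)^{-1}$. Equation~(\ref{aux}) implies $\eta\phi^T\phi=(z-\tilde z)(z^\dagger+\tilde z)^{-1}z_r$, and this relation keeps its form under the map (\ref{rcm}). If $B$ is formed from $\tilde z$ as $S$ is from $z$, it follows that
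\begin{equation}
T\equiv4\eta\psi^\dagger\psi=1-S^\dagger S,\qquad
U\equiv4\eta\psi^T\psi=(S-B)(1-S^\dagger B)^{-1}T .
\end{equation}
Given $s$ and $b$, the matrix $\dot S$ is therefore a centered Gaussian with
\begin{equation}\label{vel}
\langle\dot S_{ab}^*\dot S_{cd}\rangle=\frac{v^2}{8\alpha^2}(T_{ac}T_{bd}+T_{ad}T_{bc}),\qquad
\langle\dot S_{ab}\dot S_{cd}\rangle=-\frac{v^2}{8\alpha^2}(U_{ac}U_{bd}+U_{ad}U_{bc}).
\end{equation}
Equations (\ref{sb}) and (\ref{vel}) give the joint law of $S$ and $\dot S$. They extend the lossless result of \cite{BFB,BLFBB} to all $\alpha$.

With $\varphi=\arg S_{21}$, the conditional variance of $d|S_{21}|/dt$ is $v^2V/16\alpha^2$, where
\begin{equation}
V=T_{11}T_{22}+|T_{12}|^2-\re\big[e^{-2i\varphi}(U_{11}U_{22}+U_{12}^2)\big].
\end{equation}
Rice's formula \cite{Rice} now gives the rate at which the fading amplitude falls through the level $r$,
\begin{equation}\label{lcr}
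\mathcal R(r)=\frac{v}{4\sqrt{2\pi}\,\alpha}\int ds\,db\;P(s,b)\,\sqrt V\,\delta(|S_{21}|-r).
\end{equation}
The limit $N\to\infty$ may be taken inside this integral because $V$ is bounded and the densities are dominated. The mean fade duration is $\mathrm{Prob}(|S_{21}|<r)/\mathcal R(r)$. These expressions hold at every nonzero loss, with or without direct paths, and $v$ is the only parameter added to the single-time model.

We evaluate the two extremes for the normalized two-port system, $S=s$. For high loss put $\rho^2=4\pi\alpha r^2$ and $u_p=\tr(s^\dagger s)^p$. To first order in $1/\eta$, Eq.~(\ref{sb}) gives $s$ the weight $e^{-2\eta u_1}(1+4u_1-2\eta u_2)$. At fixed $\rho$ the Gaussian averages are $2\eta\langle u_1\rangle=2+\rho^2$ and $4\eta^2\langle u_2\rangle=4+4\rho^2+\rho^4/2$. The density of $\rho$ is then $2\rho e^{-\rho^2}[1+(2-\rho^4)/4\eta]$. Its leading term is the Rayleigh law with $\sigma^2=1/8\pi\alpha$ found in \cite{Yeh}. At leading order $U=s-b$, where $b$ is an independent circular Gaussian matrix, so $\langle V\rangle=1-\langle u_1\rangle-r^2=1-(4+3\rho^2)/4\eta$. Thus
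\begin{equation}\label{high}
\mathcal R=\sqrt{2\pi}f_D\,\rho e^{-\rho^2}\Big[1-\frac{3\rho^2+2\rho^4}{8\pi\alpha}+O(\alpha^{-2})\Big],\qquad
f_D=\frac{v}{2\sqrt{\pi\alpha}} .
\end{equation}
This is the classical crossing rate, together with a microscopic value for its Doppler frequency and its first correction.

For low loss we let $\alpha\to0$ at fixed $r$ or at fixed $r/\alpha$. Write $s=O^T(1-\eta q)(1+\eta q)^{-1}O$, with $O$ uniformly distributed on the unitary group and $q$ real symmetric and orthogonally invariant. Then $x_m\simeq1/(2\eta q_m)$, and Eq.~(\ref{sb}) gives $\Gamma=q^{-1}$ the weight $\det\Gamma\,e^{-\tr\Gamma/2}$, which is the known time-delay distribution \cite{BFB}. Both $s$ and $b$ approach unitary matrices, so $T\simeq4\eta O^\dagger qO$ and $U\simeq sT\simeq4\eta O^TqO$. Port phases do not affect Eq.~(\ref{lcr}), and a real rotation can be absorbed in $q$. We may therefore take $O=e^{i\vartheta\sigma_x/2}$, where $\sigma_x$ is the Pauli matrix and $\sin\vartheta$ is uniform on $[0,1]$. In either regime, to leading order,
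\begin{equation}
s_{21}\simeq i\sin\vartheta-2\eta q_{12}\cos\vartheta,\qquad
V\simeq32\eta^2\cos^2\!\vartheta\,\sin^2\!\varphi\,(q_{11}q_{22}+q_{12}^2).
\end{equation}
The factor $|\sin\varphi|$ cancels against the Jacobian of the delta function. What remains is $\sqrt\pi\,v\sqrt{1-r^2}$ times the average of $(q_{11}q_{22}+q_{12}^2)^{1/2}$ restricted to $2\eta|q_{12}|<r$.

The variables $\Pi=(\Gamma_{11}\Gamma_{22})^{1/2}$ and $\epsilon=|\Gamma_{12}|/\Pi$ are independent, with densities $\frac{2}{9\pi}\Pi^4K_0(\Pi)$ and $\frac32(1-\epsilon^2)$, where $K_m$ is a modified Bessel function. In terms of them, $|q_{12}|=\epsilon/[\Pi(1-\epsilon^2)]$ and $(q_{11}q_{22})^{1/2}=1/[\Pi(1-\epsilon^2)]$. Integrating over $\Pi$ yields
\begin{equation}\label{low}
\mathcal R\simeq\frac{v\sqrt{1-r^2}}{3\sqrt\pi}\int_0^1d\epsilon\,\sqrt{1+\epsilon^2}\,
\big[\ell^3K_1(\ell)+2\ell^2K_2(\ell)\big],\qquad \ell=\frac{2\pi\alpha\,\epsilon}{r(1-\epsilon^2)},
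\end{equation}
with the limits
\begin{equation}
\mathcal R\simeq\frac{2[\sqrt2+\ln(1+\sqrt2)]}{3\sqrt\pi}\,v\sqrt{1-r^2}\quad(r\gg\alpha),\qquad
\mathcal R\simeq\frac{3vr}{4\sqrt\pi\,\alpha}\quad(r\ll\alpha).
\end{equation}
For $\alpha\ll r\ll1$ the rate stays near $0.86\,v$, so lowering the threshold does not reduce the number of fades. The reason is that the transmission of a lossless reciprocal two-port passes exactly through zero, and weak loss lifts these zeros only by an amount of order $\alpha$. Below the plateau, the rate exceeds the high-loss value $\sqrt{2\pi}\,vr$ by a factor of order $1/\alpha$.

In conclusion, we have extended the RMT fading model from one instant to all finite-dimensional distributions of the process. Equations (\ref{main}) and (\ref{lcr}) are exact within the model, while Eqs.~(\ref{high}) and (\ref{low}) are asymptotic evaluations. For several times the result is an integral whose dimension depends only on $k$ and $M$, and we have not reduced it to a closed form. The model assumes uniform loss and a perturbation that mixes many modes. We report no measurements or simulations. Since $\alpha$ and $v$ can both be read from the resonances, a slowly deformed superconducting cavity could test the predicted plateau with no adjustable parameter.

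\end{document}
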